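\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\nr}[1]{\|#1\|_{[r]}}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\def\bar{\overline}

\begin{document}

\title{The energy inequality and boundary regularity\\
of elliptic equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract.
We give a short self-contained proof of Tumanov's theorem on sharp
boundary regularity for first order elliptic equations in plane
domains. The proof applies the energy inequality to the high
tangential frequencies of the solution. It works equally well for
systems.

\section{Introduction}

Fix an integer $k\ge0$ and $0<\alpha<1$, and let $\Omega\subset\C$ be
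a bounded domain of class $C^{k+1,\alpha}$. The subject of this note
is the equation
\begin{equation}
\label{eq}
f_{\bar z}=a(z)f_z+b(z)\bar f_{\bar z}+c(z)
\end{equation}
for a function $f:\Omega\to\C^m$, where $a$ and $b$ are $m\times m$
matrices. We assume throughout that
\begin{equation}
\label{ell}
|a(z)\xi+b(z)\bar\xi|\le a_0|\xi|,\qquad \xi\in\C^m,
\end{equation}
with a constant $a_0<1$. For $m=1$ this means $|a|+|b|\le a_0$.

Tumanov \cite[Theorem 7.1]{T} proved that if $m=1$, $\Omega$ is simply
connected, and $a,b,c\in C^{k,\alpha}(\Omega)$, then the Dirichlet
problem $\Re f|_{b\Omega}=f_0\in C^{k+1,\alpha}$ for \eqref{eq} is
solvable in $W^{1,2}(\Omega)$, and the solution lies in
$C^{k+1,\alpha}(\Omega)$. He obtained the same conclusion when the
Cauchy integral of $f|_{b\Omega}$ is prescribed
\cite[Theorem 8.1]{T}. For $m>1$ he treated the first problem for
$a=0$ and the second for small $a$ \cite[Theorems 7.4 and 8.4]{T}.
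We prove all four results by one argument, for every $m$ and under the
sole restriction \eqref{ell}.

The proof in \cite{T} combines H\"older estimates for commutators of
the Beurling transform, smoothing properties of Kerzman--Stein type,
and conformal and quasiconformal changes of variable. A second route is
to eliminate $\Im f$, which gives a divergence form system for
$\Re f$, and to appeal to Schauder theory. See
\cite[Theorem 8.34]{GT} for the scalar Dirichlet problem with $k=0$,
and \cite{D,XB,Z} for coefficients that jump across an interface. The
work is then done in the proof of the Schauder estimate. The usual
proofs, by potentials, by Campanato's iteration, by mollification
\cite{Tr}, or by blow-up \cite{Si}, first develop the theory of an
equation with frozen coefficients and then perturb it.

Here no coefficients are frozen, no comparison problem is solved, and
no H\"older or $L^p$ estimate of a singular integral is used. We write
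\eqref{eq} as $f_y=Mf_x+c$, with $x$ running along the boundary, and
remove the low $x$-frequencies from $f$. For the remainder, the lower
order term in Caccioppoli's inequality is absorbed by the left side.
The resulting estimate, summed over dyadic scales, takes a $W^{1,2}$
solution directly to the sharp exponent. It needs no regularity of
$M$ in $y$, so we may continue $f$ across the boundary and treat both
boundary conditions as interior problems.

The closest earlier result is that of Dong \cite{D} on systems with
coefficients irregular in one direction. Our Theorem \ref{core}(ii) is
in substance its planar case, and only the proof is offered as new.
The ingredients of that proof are also known. Mollification in some of
the variables was used by Dong and Kim \cite{DK}, following Trudinger
\cite{Tr}. The frequency cutoff, the inequality \eqref{bohr}, and the
dyadic summation go back to de la Vall\'ee Poussin, Bohr, and
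Bernstein. Schauder estimates for nonlocal equations have been derived
from a frequency localized maximum principle and a commutator bound
(see, e.g., \cite[Section 4]{CHZ}); we use the energy inequality in a
similar role. The two-sided view of the Cauchy integral condition
comes from Bertrand, Gong, and Rosay \cite{BGR}, and the existence
proofs are the classical contraction argument \cite{AIM}.

Section 2 contains the energy inequality and Section 3 the main
estimate. Section 4 localizes it and passes to higher derivatives.
The two boundary problems are solved in Sections 5 and 6.

\section{The energy inequality}

We write $z=x+iy$, $Df=(f_x,f_y)$, and $\Delta_hf(z)=f(z+h)-f(z)$.
H\"older classes are understood up to the boundary. For
$\xi,\eta\in\C^m$ put $\omega(\xi,\eta)=\Im\sum_l\bar\xi_l\eta_l$.
If $g=u+iv\in W^{1,2}(G)$ on an open set $G$, then
$\omega(g_x,g_y)=|g_z|^2-|g_{\bar z}|^2=u_x\cdot v_y-u_y\cdot v_x$.
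Hence
\begin{equation}
\label{null}
\int_G\omega(g_x,g_y)=0\qquad\text{if }\ \Re g\in W^{1,2}_0(G),
\end{equation}
as one sees by integrating by parts for $u\in C_0^\infty(G)$ and
passing to the limit.

Let $M(z)$ be a bounded measurable family of $\R$-linear maps of
$\C^m$, and let
\[
Lf=f_y-Mf_x.
\]
We call $L$ and $M$ {\it elliptic} if
$\omega(\xi,M(z)\xi)\ge\lambda|\xi|^2$ with a constant $\lambda>0$.
The Cauchy--Riemann equations correspond to $M=i$.

\begin{lemma}
\label{normal}
Let $\mu\xi=a\xi+b\bar\xi$. Then \eqref{eq} is equivalent to
$Lf=\tilde c$, where
\[
M=i(I+\mu)^{-1}(I-\mu),\qquad \tilde c=-2i(I+\mu)^{-1}c,
\]
and this $M$ is elliptic.
\end{lemma}
\proof
The equation reads $f_x+if_y=\mu(f_x-if_y)+2c$, and we solve it for
$f_y$. If $\xi=(I+\mu)\eta$, then $M\xi=i(I-\mu)\eta$, so
\[
\omega(\xi,M\xi)=|\eta|^2-|\mu\eta|^2
\ge\frac{1-a_0}{1+a_0}\,|\xi|^2.\quad\blacksquare
\]

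We measure functions on $\C$ by their quadratic means at scale $r$:
\[
\nr{u}=\sup_Q\ r^{-1}\|u\|_{L^2(Q)},
\]
where $Q$ runs over all squares of side $r$ with sides parallel to the
axes. This norm is translation invariant, and
$\nr{u}\le\min(\|u\|_\infty,\,r^{-1}\|u\|_2)$.

\begin{lemma}
\label{energy}
Let $L$ be elliptic in $\C$. There is a constant $C_0$, depending only
on $\lambda$ and $\|M\|_\infty$, such that for all $g\in W^{1,2}(\C)$
and $r>0$
\begin{align}
\|Dg\|_2&\le C_0\|Lg\|_2,\label{global}\\
\nr{Dg}&\le C_0\bigl(\nr{Lg}+r^{-1}\nr{g}\bigr).\label{cacc}
\end{align}
\end{lemma}
\proof
By \eqref{null},
\[
\lambda\|g_x\|_2^2\le\int\omega(g_x,Mg_x)=-\int\omega(g_x,Lg)
\le\|g_x\|_2\|Lg\|_2.
\]
Since $g_y=Mg_x+Lg$, this gives \eqref{global}. For a real smooth
function $\chi$ we have
\begin{equation}
\label{cut}
L(\chi g)=\chi Lg+(\chi_y-\chi_xM)g.
\end{equation}
Given $Q$, choose $0\le\chi\le1$ equal to 1 on $Q$, supported in the
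concentric square of side $3r$, and with $|D\chi|\le 4/r$. Then
\eqref{global} for $\chi g$ gives \eqref{cacc}, with a larger $C_0$.
$\blacksquare$

\section{Coefficients that are H\"older in one direction}

Let $\Lambda$ be the class of bounded measurable functions $u$ on $\C$
such that $\|\Delta_hu\|_\infty\le C|h|^\alpha$ for all {\it real}
$h$. It is closed under products. From now on $C$ denotes constants
independent of $r$, $h$, and $j$. They may depend on the functions
under consideration.

\begin{thm}
\label{core}
Let $L$ be elliptic in $\C$ with $M\in\Lambda$. Let
$f\in W^{1,2}(\C)$ and $c=Lf$.
\begin{itemize}
\item[(i)] If $\|\Delta_hc\|_2\le C|h|^\alpha$ for real $h$, then
$f\in\Lambda$.
\item[(ii)] If $c\in\Lambda$, then $f_x\in C^{0,\alpha}(\C)$.
\end{itemize}
\end{thm}

Choose a real Schwartz function $\phi$ on $\R$ whose Fourier transform
equals 1 on an interval $[-R,R]$ and vanishes outside $[-2R,2R]$.
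After a dilation we may assume
\[
\int|t\phi(t)|\,dt\le\frac1{4C_0}.
\]
Define a mollification in the variable $x$ by
\[
P_ru(x,y)=\int\phi(t)\,u(x-rt,y)\,dt.
\]
The operators $P_r$ commute with one another and with $D$. By the
choice of $\phi$, we have $\int\phi=1$ and $P_{2r}P_r=P_{2r}$. Put
\[
e(r)=\nr{D(f-P_rf)},\qquad v_r=P_{r/2}f-P_rf.
\]
Note that $e(r)$ is finite because $f\in W^{1,2}(\C)$.

\begin{lemma}
\label{key}
For every $r>0$ and $n=0,1,2$, the function $\partial_x^nP_rf$ is
bounded, and
\begin{align}
e(r)&\le C\bigl(r^\alpha\nr{f_x}+\nr{c-P_rc}\bigr),\label{main}\\
\|\partial_x^nv_r\|_\infty&\le Cr^{1-n}e(r).\label{sup}
\end{align}
\end{lemma}
\proof
Let $g=f-P_rf$. Since $P_{2r}g=0$, we have
$g=-\int\phi(t)\Delta_{-2rt}\,g\,dt$. Translation invariance gives
$\nr{\Delta_hg}\le|h|\,\nr{g_x}$ for real $h$, so
\begin{equation}
\label{bohr}
\nr{g}\le 2r\,\nr{g_x}\int|t\phi(t)|\,dt\le\frac{r\,e(r)}{2C_0}.
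\end{equation}
Thus the last term of \eqref{cacc} is absorbed by the left side, and
$e(r)\le2C_0\nr{Lg}$. Applying $P_r$ to $f_y=Mf_x+c$, we find
\[
Lg=c-P_rc+MP_rf_x-P_r(Mf_x)
=c-P_rc-\int\phi(t)\,(\Delta_{-rt}M)\,f_x(\,\cdot-rt)\,dt.
\]
Since $\|\Delta_{-rt}M\|_\infty\le C|rt|^\alpha$, Minkowski's
inequality yields \eqref{main}.

Next let $w\in W^{1,2}(\C)$. For almost every $y$ and every interval
$J$ of length $r$, the fundamental theorem of calculus in $y$ gives
\[
\frac1r\int_J|w(x,y)|\,dx
\le\frac1{r^2}\int_{J\times[y,y+r]}\bigl(|w|+r|w_y|\bigr)
\le\nr{w}+r\nr{w_y}.
\]
We split the integral
$\partial_x^nP_{r/2}w=(2/r)^n\int\phi^{(n)}(t)\,w(x-rt/2,y)\,dt$
into the intervals $2l\le t\le 2l+2$, $l\in\mathbb Z$. The rapid decay
of $\phi^{(n)}$ then gives
\[
\|\partial_x^nP_{r/2}w\|_\infty\le Cr^{-n}\bigl(\nr{w}+r\nr{w_y}\bigr).
\]
For $w=f$ this is the boundedness assertion. For $w=g$ it is
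\eqref{sup}, because $P_{r/2}g=v_r$ and \eqref{bohr} holds.
$\blacksquare$
\medskip

\noindent
{\bf Proof of Theorem \ref{core}.}
We have $f=P_1f+\sum_{j\ge0}v_{2^{-j}}$ in $W^{1,2}(\C)$. Observe that
\begin{equation}
\label{sum}
\|u_j\|_\infty+2^{-j}\|\partial_xu_j\|_\infty\le C2^{-j\alpha}
\quad(j\ge0)\qquad\Longrightarrow\qquad\sum u_j\in\Lambda,
\end{equation}
since $\sum_j2^{-j\alpha}\min(1,2^j|h|)\le C|h|^\alpha$.

(i) Here $\|c-P_rc\|_2\le Cr^\alpha$. Since
$\nr{\cdot}\le r^{-1}\|\cdot\|_2$, the estimate \eqref{main} gives
$e(r)\le Cr^{\alpha-1}$. By \eqref{sup} with $n=0,1$ and \eqref{sum},
we get $f\in\Lambda$.

(ii) Now $\|c-P_rc\|_\infty\le Cr^\alpha$. Put
$N(r)=1+\|P_rf_x\|_\infty$. Then $\nr{f_x}\le N(r)+e(r)$, and
\eqref{main} gives $e(r)\le Cr^\alpha(N(r)+e(r))$. Hence for all small
$r$ we have $e(r)\le Cr^\alpha N(r)$, and by \eqref{sup}
\[
N(r/2)\le N(r)+\|\partial_xv_r\|_\infty\le(1+Cr^\alpha)N(r).
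\]
The product $\prod_j(1+C2^{-j\alpha})$ converges, so the sequence
$N(2^{-j})$ is bounded and $e(2^{-j})\le C2^{-j\alpha}$. By
\eqref{sup} with $n=1,2$ and \eqref{sum}, we get $f_x\in\Lambda$.
Then also $f_y=Mf_x+c\in\Lambda$.

It remains to pass from real to complex increments. Since
$Df\in\Lambda$ and $\int\phi'=0$, for all $r>0$ we have
$\|f_x-P_rf_x\|_\infty\le Cr^\alpha$ and
\[
\|DP_rf_x\|_\infty=\|\partial_xP_rDf\|_\infty
=\frac1r\Bigl\|\int\phi'(t)\,\Delta_{-rt}Df\,dt\Bigr\|_\infty
\le Cr^{\alpha-1}.
\]
Given $h\in\C$, we take $r=|h|$ and obtain
$\|\Delta_hf_x\|_\infty\le C|h|^\alpha$.
$\blacksquare$

\section{Regularity up to a curve}

We say that a function is of class $C^{k,\alpha}$ {\it on both sides}
of a curve if it is locally of this class up to the curve from each
side. The two boundary values need not agree.

\begin{thm}
\label{reg}
Let $\Omega\subset\C$ be a bounded domain of class $C^{k+1,\alpha}$,
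and let \eqref{ell} hold.
\begin{itemize}
\item[(i)] Let $a,b,c\in C^{k,\alpha}(\Omega)$. If
$f\in W^{1,2}(\Omega)$ satisfies \eqref{eq} and $\Re f|_{b\Omega}=0$,
then $f\in C^{k+1,\alpha}(\Omega)$.
\item[(ii)] Let $a,b,c$ be defined in $\C$ and of class $C^{k,\alpha}$
on both sides of $b\Omega$. If $f\in W^{1,2}_{\rm loc}(\C)$ satisfies
\eqref{eq} in $\C$, then $f$ is of class $C^{k+1,\alpha}$ on both
sides of $b\Omega$.
\end{itemize}
\end{thm}

We first deal with a straight line. Let $X^k$ denote the class of
functions that, in some disc centered at 0, are $C^{k,\alpha}$ on both
sides of the real axis.

\begin{prop}
\label{flat}
Let $L$ be elliptic near $0$ and let $f$ be of class $W^{1,2}$ near
$0$. If $M\in X^k$ and $Lf\in X^k$, then $f\in X^{k+1}$. The same
holds if $X^k$ stands for the functions of class $C^{k,\alpha}$ in a
full neighborhood of $0$.
\end{prop}
\proof
The argument is the same for both meanings of $X^k$. We replace $M$ by
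$\eta M+(1-\eta)i$, where $0\le\eta\le1$ is a smooth cutoff with small
support and $\eta=1$ near 0. Then $L$ is elliptic in $\C$ and
$M\in\Lambda$. Below $\chi$ is any real smooth function supported in a
sufficiently small fixed disc centered at 0.

Let $k=0$. In the formula
\[
L(\chi f)=\chi Lf+\chi_yf-M(\chi_xf),
\]
the term $\chi Lf$ is in $\Lambda$ and has compact support, while
$\chi_xf,\chi_yf\in W^{1,2}(\C)$. Hence
$\|\Delta_hL(\chi f)\|_2\le C|h|^\alpha$ for real $h$, and
$\chi f\in\Lambda$ by Theorem \ref{core}(i). Since $\chi$ is
arbitrary, also $\chi_xf,\chi_yf\in\Lambda$. The same formula now
shows that $L(\chi f)\in\Lambda$, so $(\chi f)_x\in C^{0,\alpha}(\C)$
by Theorem \ref{core}(ii). Thus $f_x$ and $f_y=Mf_x+Lf$ are in $X^0$,
that is, $f\in X^1$.

Let $k\ge1$. By induction $f\in X^k$. Put $w=\chi f$ with $\chi=1$
near 0, and $c=Lw$. By \eqref{cut}, the function $c$ has compact
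support and is $C^{k,\alpha}$ on both sides of the real axis. In
particular $c$, like $M$, is Lipschitz in $x$. So for real $h$
\[
L(\Delta_hw)=\Delta_hc+(\Delta_hM)\,w_x(\,\cdot+h)
\]
has $L^2$ norm $O(|h|)$. By \eqref{global}, $w_x\in W^{1,2}(\C)$.
Dividing by $h$ and letting $h\to0$, we get
$Lw_x=c_x+M_xw_x\in X^{k-1}$. By induction $w_x\in X^k$. Thus $f_x$
and $f_y=Mf_x+Lf$ are in $X^k$, that is, $f\in X^{k+1}$.
$\blacksquare$
\medskip

\noindent
{\bf Proof of Theorem \ref{reg}.}
The assertions are local. Away from $b\Omega$ they follow from Lemma
\ref{normal} and Proposition \ref{flat}. Consider a point of
$b\Omega$. Translations and rotations of the $z$-plane preserve the
form of \eqref{eq} and the condition \eqref{ell}. So we may assume
that the point is 0 and that near it $\Omega=\{y>\gamma(x)\}$, where
$\gamma\in C^{k+1,\alpha}$ and $\gamma(0)=\gamma'(0)=0$.

Write the equation as in Lemma \ref{normal}, and put
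$F(x,y)=f(x,y+\gamma(x))$. Then $F_y=f_y$ and $F_x=f_x+\gamma'f_y$, so
\[
F_y=M_1F_x+c_1,\qquad M_1=(I+\gamma'M)^{-1}M,\quad
c_1=(I+\gamma'M)^{-1}\tilde c,
\]
with $M$ and $\tilde c$ evaluated at $(x,y+\gamma(x))$. Near 0 the
function $\gamma'$ is small, so $M_1$ is defined and elliptic. In case
(ii) we have $M_1,c_1\in X^k$, and Proposition \ref{flat} applies.

In case (i), $F$ is given only for $y>0$. Let $\tau\xi=-\bar\xi$ and
define $F(x,-y)=\tau F(x,y)$. Since $\Re F=0$ on the real axis, the
two traces agree, and $F\in W^{1,2}$ near 0. The equation extends to
the lower side with
\[
M_1(x,-y)=-\tau M_1(x,y)\tau,\qquad c_1(x,-y)=-\tau c_1(x,y).
\]
It remains elliptic because
$\omega(\xi,-\tau M_1\tau\xi)=\omega(\tau\xi,M_1\tau\xi)$. Again
$M_1,c_1\in X^k$, and Proposition \ref{flat} applies.

In both cases $F\in X^{k+1}$, which is the required regularity of $f$.
$\blacksquare$

\section{The Dirichlet problem}

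We can now prove the main theorem, which contains Theorems 7.1 and 7.4
of \cite{T}. Purely imaginary constants solve the homogeneous problem,
so uniqueness requires a normalization, which is left implicit in
\cite{T}.

\begin{thm}
\label{dirichlet}
Let $\Omega\subset\C$ be a bounded simply connected domain of class
$C^{k+1,\alpha}$, $k\ge0$, $0<\alpha<1$, and let
$a,b\in C^{k,\alpha}(\Omega)$ satisfy \eqref{ell}. For every
$c\in C^{k,\alpha}(\Omega)$ and $f_0\in C^{k+1,\alpha}(b\Omega,\R^m)$
there is exactly one $f\in W^{1,2}(\Omega)$ satisfying \eqref{eq},
$\Re f|_{b\Omega}=f_0$, and $\int_\Omega\Im f=0$. It belongs to
$C^{k+1,\alpha}(\Omega)$, and
\begin{equation}
\label{bound}
\|f\|_{C^{k+1,\alpha}(\Omega)}\le
C\bigl(\|c\|_{C^{k,\alpha}(\Omega)}
+\|f_0\|_{C^{k+1,\alpha}(b\Omega)}\bigr)
\end{equation}
with $C$ independent of $c$ and $f_0$.
\end{thm}
\proof
We subtract from $f$ a real $C^{k+1,\alpha}$ extension of $f_0$ whose
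norm is controlled by that of $f_0$. This changes only $c$ and reduces
the problem to $f_0=0$. Let
\[
V=\Bigl\{f\in W^{1,2}(\Omega):\ \Re f\in W_0^{1,2}(\Omega),\
\int_\Omega\Im f=0\Bigr\}.
\]
By \eqref{null}, $\|f_z\|_2=\|f_{\bar z}\|_2$ on $V$. By Poincar\'e's
inequality, the map $\bar\partial:V\to L^2(\Omega)$ is bounded below.

This map is also onto. It suffices to check this for $m=1$. We
identify $\C$ with $\R^2$, so that $2f_{\bar z}=\nabla u+i\nabla v$
for $f=u+iv$. Given $g\in L^2(\Omega)$, let $\nabla u$ be the
orthogonal projection of $2g$ onto the gradients of real functions in
$W^{1,2}_0(\Omega)$. The field $2g-\nabla u$ is divergence free. Since
$\Omega$ is simply connected and has Lipschitz boundary, this field
equals $i\nabla v$ for a real $v\in W^{1,2}(\Omega)$ with mean zero.

Thus $\bar\partial$ has a bounded $\R$-linear inverse
$T_1:L^2(\Omega)\to V$, and $S_1=\partial T_1$ is an isometry of
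$L^2(\Omega)$. For $f=T_1g$ the equation \eqref{eq} becomes
$g=\mu S_1g+c$, with $\mu$ as in Lemma \ref{normal}. Since
$\|\mu S_1\|\le a_0<1$, there is a unique solution, and the map
$c\mapsto f$ is bounded from $L^2(\Omega)$ to $V$. By Theorem
\ref{reg}(i) it takes $C^{k,\alpha}(\Omega)$ into
$C^{k+1,\alpha}(\Omega)$. The closed graph theorem gives
\eqref{bound}.
$\blacksquare$

\section{Inverting $I-T\mu\partial$ in H\"older spaces}

Introduce the Cauchy and Cauchy--Green integrals
\[
Kf(z)=\frac1{2\pi i}\int_{b\Omega}\frac{f(t)\,dt}{t-z}\quad(z\in\Omega),
\qquad
Tg(z)=\frac1\pi\int_\Omega\frac{g(t)\,dA(t)}{z-t}\quad(z\in\C),
\]
where $dA$ is the area element, and let $S=\partial T$. We need only
their classical $L^2$ theory \cite[Chapter 4]{AIM}. If
$g\in L^2(\Omega)$ is extended by zero, then
$Tg\in W^{1,2}_{\rm loc}(\C)$, $(Tg)_{\bar z}=g$, and
$\|Sg\|_{L^2(\C)}=\|g\|_2$. If $f\in W^{1,2}(\Omega)$, then
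$f=Kf+Tf_{\bar z}$ in $\Omega$. In particular, $Kf=0$ if and only if
$f=Tg$ for some $g\in L^2(\Omega)$.

The next result contains Theorems 8.1 and 8.4 of \cite{T}.

\begin{thm}
\label{cauchy}
Let $\Omega\subset\C$ be a bounded domain of class $C^{k+1,\alpha}$,
$k\ge0$, $0<\alpha<1$, and let $a,b\in C^{k,\alpha}(\Omega)$ satisfy
\eqref{ell}. For every $c\in C^{k,\alpha}(\Omega)$ and
$f_0\in C^{k+1,\alpha}(b\Omega)$ there is exactly one
$f\in W^{1,2}(\Omega)$ satisfying \eqref{eq} and $Kf=Kf_0$. It belongs
to $C^{k+1,\alpha}(\Omega)$ and satisfies \eqref{bound}.
\end{thm}
\proof
Subtracting an extension of $f_0$ as before, we may assume $f_0=0$.
Then $f=Tg$, and \eqref{eq} becomes $g=\mu Sg+c$ in $L^2(\Omega)$.
This equation is uniquely solvable because $\|\mu S\|\le a_0<1$. The
function $Tg$ satisfies \eqref{eq} in the whole plane if we put
$a=b=c=0$ outside $\Omega$. Theorem \ref{reg}(ii) gives
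$f\in C^{k+1,\alpha}(\Omega)$, and the closed graph theorem gives
\eqref{bound}.
$\blacksquare$

\begin{cor}
\label{inverse}
For $\Omega$, $a$, and $b$ as in Theorem \ref{cauchy}, the operator
$f\mapsto f-T(af_z+b\bar f_{\bar z})$ is an isomorphism of
$C^{k+1,\alpha}(\Omega)$.
\end{cor}
\proof
The case $a=b=0$ of the theorem shows that
$T:C^{k,\alpha}(\Omega)\to C^{k+1,\alpha}(\Omega)$ is bounded, so the
operator is bounded. The equation $f-T(\mu f_z)=w$ is equivalent to
the pair $f_{\bar z}=\mu f_z+w_{\bar z}$, $Kf=Kw$, to which the
theorem applies.
$\blacksquare$
\medskip

For $b=0$, Corollary \ref{inverse} gives a positive answer to
Problem A of \cite{BGR}, which was treated in \cite{T} only for $m=1$.

We close by noting that the commutator estimate
\cite[Theorem 3.1(ii)]{T}, a starting point of the original proof,
follows from Theorem \ref{reg}(ii). Let $u\in C^{k,\alpha}(\Omega)$ be
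extended by zero, and let $\psi\in C^{k+1,\alpha}(\C)$ have compact
support. That theorem, applied to $Tu$, shows that $Su$ is
$C^{k,\alpha}$ on both sides of $b\Omega$. The function
$w=S(\psi u)-\psi Su\in L^2(\C)$ satisfies
$w_{\bar z}=\psi_zu-\psi_{\bar z}Su$, so $w\in W^{1,2}(\C)$ by
Plancherel's theorem. A second application gives
$w\in C^{k+1,\alpha}(\Omega)$, and the map $u\mapsto w$ is bounded by
the closed graph theorem.

\begin{thebibliography}{99}

\bibitem{AIM}
K. Astala, T. Iwaniec, and G. Martin,
{\it Elliptic partial differential equations and quasiconformal
mappings in the plane},
Princeton University Press, 2009.

\bibitem{BGR}
F. Bertrand, X. Gong, and J.-P. Rosay,
{\it Common boundary values of holomorphic functions for two-sided
complex structures},
arXiv 1008.1234.

\bibitem{CHZ}
M. Cheng, Z. Hao, and X. Zhang,
{\it Averaging principle for SDEs with singular drifts driven by
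$\alpha$-stable processes},
arXiv 2409.12706.

\bibitem{D}
H. Dong,
{\it Gradient estimates for parabolic and elliptic systems from linear
laminates},
Arch. Ration. Mech. Anal. {\bf 205} (2012), 119--149.

\bibitem{DK}
H. Dong and S. Kim,
{\it Partial Schauder estimates for second-order elliptic and
parabolic equations},
arXiv 1005.1429; see also the sequel, arXiv 1502.00886.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger,
{\it Elliptic partial differential equations of second order},
2nd ed., Springer, 1983.

\bibitem{Si}
L. Simon,
{\it Schauder estimates by scaling},
Calc. Var. Partial Differential Equations {\bf 5} (1997), 391--407.

\bibitem{Tr}
N. S. Trudinger,
{\it A new approach to the Schauder estimates for linear elliptic
equations},
Proc. Centre Math. Anal. Austral. Nat. Univ. {\bf 14} (1986), 52--59.

\bibitem{T}
A. Tumanov,
{\it Commutators of singular integrals, the Bergman projection, and
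boundary regularity of elliptic equations in the plane},
arXiv preprint, June 2014.

\bibitem{XB}
J. Xiong and J. Bao,
{\it Sharp regularity for elliptic systems associated with
transmission problems},
Potential Anal. {\bf 39} (2013), 169--194.

\bibitem{Z}
J. Zhuge,
{\it Regularity of a transmission problem and periodic
homogenization},
arXiv 2008.06797.

\end{thebibliography}
\end{document}
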